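\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

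\title[Wigner matrices with shared entries]{Decorrelation threshold for the local spectra\\ of Wigner matrices with shared entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two real symmetric Wigner matrices of size $N$ that are filled, in two arbitrary deterministic ways, from the same sequence of i.i.d.\ random variables. Let $d$ be the number of positions at which the two fillings differ, minimized over relabelings of the rows and columns. We show that the eigenvalue statistics at the spectral edge are asymptotically independent, and the corresponding eigenvectors asymptotically orthogonal, if $d\ge N^{5/3+\epsilon}$, whereas both asymptotically coincide if $d\le N^{5/3-\epsilon}$. In the bulk the same dichotomy holds with threshold $N$. This extends results on randomly resampled entries and on minors to all patterns of shared entries. These include pure rearrangements such as the partial transpose, where each matrix determines the other. The proof expands spectral statistics in an orthogonal basis indexed by graphs. A comparison argument shows that the relevant graphs are large and have almost no vertices of odd degree, and a quantitative form of Whitney's isomorphism theorem shows that only relabelings preserve this property.
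\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the joint law of the local spectra of two random matrices that have entries in common. Let $H$ and $H'$ be real symmetric Wigner matrices of size $N$ whose entries are taken from one i.i.d.\ sequence, and let $\lambda_N$ and $\lambda_N'$ be their largest eigenvalues. Each of these has Tracy--Widom fluctuations by edge universality \cite{EYY,BEY}. We ask for which patterns of shared entries
\begin{equation}\label{question}
\lim_{N\to\infty}\P\Big(N^{2/3}(\lambda_N-2)\le r,\ N^{2/3}(\lambda'_N-2)\le r'\Big)=\mathrm{TW}_1(r)\,\mathrm{TW}_1(r')\,,\qquad r,r'\in\R\,,
\end{equation}
and we ask the analogous questions for bulk eigenvalues and for eigenvectors.

Such questions have been answered for particular patterns. Bordenave, Lugosi and Zhivotovskiy \cite{BLZ} resampled a uniformly random set of entries and found that the top eigenvector decorrelates once the set has more than $N^{5/3}$ elements; sparse matrices are treated in \cite{BL}. For the minor of size $N-k$, Bao, Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{BCEHK} proved that the top eigenvalues and eigenvectors decorrelate at $k\sim N^{2/3}$; see \cite{FN,Sodin} for earlier work on the critical regime. In these models the decorrelation is caused by variables that occur in only one of the two matrices. Decorrelation caused by deterministic additive perturbations was studied in \cite{CES,CEHK}. Less is known when $H'$ is a rearrangement of $H$. Mingo and Popa \cite{MP} proved that Wishart matrices are asymptotically free from their partial transposes, and Popa \cite{Popa} gave conditions under which a general permutation of the entries of a Gaussian matrix produces freeness. These are statements on the macroscopic scale. We are not aware of a result on the scale of individual eigenvalues for this case.

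We answer the question for every pattern, apart from a factor $N^{\epsilon}$ in the threshold. The answer depends only on the number $d$ of positions at which the two matrices hold different variables, after the best relabeling of rows and columns. We prove that
\begin{equation}\label{answer}
\eqref{question}\text{ holds if } d\ge N^{5/3+\epsilon},\qquad\qquad N^{2/3}(\lambda_N-\lambda_N')\to0\ \text{ if } d\le N^{5/3-\epsilon}.
\end{equation}
In the bulk the threshold is $N$ instead of $N^{5/3}$. Thus moving entries has the same effect as resampling them, and it does not matter which entries are moved or where they go.

The proof uses the Fourier analytic approach to noise sensitivity \cite{BKS,GPS}. A function of the matrix entries is decomposed into orthogonal components indexed by graphs on $\{1,\dots,N\}$. The squared norms of the components form a measure on graphs, the spectral sample. Two statistics can be correlated only if the pattern of shared entries carries typical graphs of the first to typical graphs of the second. A Green function comparison, combined with the relaxation of Dyson Brownian motion \cite{Bourgade,LSY}, shows that a typical graph has about $N^{1/3}$ edges at the spectral edge and about $N$ edges in the bulk.

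The main constraint on these graphs concerns the parity of their degrees. If the law of the entries is symmetric, then all degrees are even, as in the loop expansion of spin glasses \cite{ALR}. For a general law the odd moments destroy this property. Our substitute is a version of the principle that terms with an unmatched index are negligible. That principle appears in \cite{EYY}, and Schnelli and Xu \cite[Proposition 4.3]{SX} established it to arbitrary order for expectations of averaged products of Green function entries. We need, and prove, an estimate in $L^2$ for the entire unmatched part of a statistic.

The remaining step is combinatorial. Whitney's theorem \cite{Whitney} implies that a permutation of the edges of a large complete graph that preserves cycles is induced by a permutation of the vertices. We prove a robust version of this fact and use it to show that a pattern far from all relabelings creates many vertices of odd degree.

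\subsection{Setup and main results}

Let $[N]:=\{1,\dots,N\}$. We call the unordered pairs $ab=\{a,b\}$ with $a,b\in[N]$ \emph{positions} and denote their set by $\cE$. A position is a \emph{loop} if $a=b$ and an \emph{edge} otherwise. A \emph{placement} is a deterministic injective map $p:\cE\to\mathbb N$.

\begin{assumption}\label{assump}
The random variables $(\xi_i)_{i\in\mathbb N}$ are i.i.d.\ with a fixed sub-Gaussian law $\mu$ on $\R$ of mean zero and variance one. For two placements $p$ and $q$, which may depend on $N$,
\[
H_{ab}=N^{-1/2}\xi_{p(ab)}\,,\qquad\qquad H'_{ab}=N^{-1/2}\xi_{q(ab)}\,.
\]
\end{assumption}

Let $(\lambda_j)$ and $(\lambda_j')$ be the eigenvalues in non-decreasing order, and let $(u_j)$ and $(u_j')$ be corresponding orthonormal eigenvectors. A permutation $\sigma$ of $[N]$ acts on positions by $\sigma\{a,b\}=\{\sigma a,\sigma b\}$. The distance between the placements is
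\begin{equation}\label{distance}
d:=\min_{\sigma}\#\{e\in\cE:\ p(e)\ne q(\sigma e)\}\,.
\end{equation}

A \emph{window} is a pair $(E,\ell)$ of an energy and a length. We consider the following windows, each with its threshold $d_*:=N^3\ell^2$:
\[
\text{edge: } E=\pm2,\ \ \ell=N^{-2/3},\ \ d_*=N^{5/3};\qquad\qquad
\text{bulk: } E\in(-2,2)\text{ fixed},\ \ \ell=N^{-1},\ \ d_*=N.
\]
Given a window and a function $f$, set
\[
P_f(H):=f\Big(\frac{H-E}{\ell}\Big)\,,\qquad\qquad \X_f(H):=\Tr P_f(H)\,.
\]
A \emph{local statistic} of the window is a function $F=\varphi(\X_{f_1},\dots,\X_{f_k})$, where $f_1,\dots,f_k\in C_c^\infty(\R)$ and $\varphi:\R^k\to\R$ is bounded together with all its derivatives. None of $k,f_i,\varphi$ depends on $N$. Local statistics determine the limiting law of the rescaled eigenvalue point process. All the statements below are uniform in $p$ and $q$.

\begin{theorem}[Decorrelation of eigenvalues]\label{thm_values}
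Let $F$ be a local statistic of a window $(E,\ell)$. Suppose that Assumption~\ref{assump} holds and that $d\ge N^\epsilon d_*$ for some fixed $\epsilon>0$.
\begin{enumerate}
\item For every local statistic $F'$ of any window, $\Cov\big(F(H),F'(H')\big)\to0$ as $N\to\infty$.
\item If $\mu$ is symmetric, then $\E\big[F(H)\,\big|\,\lambda_1',\dots,\lambda_N'\big]-\E[F(H)]\to0$ in $L^2$.
\end{enumerate}
\end{theorem}

The second part says that, for a symmetric law, even the complete spectrum of $H'$ carries asymptotically no information about the spectrum of $H$ in the window.

\begin{theorem}[Decorrelation of eigenvectors]\label{thm_vectors}
Under the assumptions of Theorem~\ref{thm_values}, for every fixed $R>0$ and sufficiently large $N$,
\[
\E\Big[\sum_{i:\,|\lambda_i-E|\le R\ell}\ \ \sum_{j:\,|\lambda'_j-E|\le R\ell}\langle u_i,u_j'\rangle^2\Big]\le N^{-\epsilon/100}.
\]
\end{theorem}

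Since $d$ does not change when $H'$ is relabeled, the same bound holds after any deterministic permutation of the coordinates of the $u_j'$. The next result shows that the threshold is sharp.

\begin{theorem}[Stability below the threshold]\label{thm_stable}
Suppose that Assumption~\ref{assump} holds. Let $\sigma$ attain the minimum in \eqref{distance} and set $H''_{ab}:=H'_{\sigma a,\sigma b}$. For every local statistic $F$ of a window, $h\in C_c^\infty(\R)$, $\tau>0$ and sufficiently large $N$,
\[
\E\,|F(H)-F(H')|^2+\E\,\|P_h(H)-P_h(H'')\|_{\HS}^2\le N^\tau\,\frac{d}{d_*}\,.
\]
\end{theorem}

\begin{corollary}[The largest eigenvalue]\label{cor}
Suppose that Assumption~\ref{assump} holds and fix $\epsilon>0$. If $d\ge N^{5/3+\epsilon}$, then \eqref{question} holds and $\langle u_N,u_N'\rangle\to0$ in probability. If $d\le N^{5/3-\epsilon}$, then $N^{2/3}(\lambda_N-\lambda_N')\to0$ and $|\langle u_N,u_N'\circ\sigma\rangle|\to1$ in probability, with $\sigma$ as in Theorem~\ref{thm_stable}.
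\end{corollary}

\begin{remark}[Examples]
(a) If the entries in an arbitrary deterministic set $B\subset\cE$ are resampled, then $d=|B|$.

(b) If $H$ and $H'$ are principal submatrices of a larger Wigner matrix, with $N-k$ common indices, then $d$ is of order $kN$. They decorrelate at the edge for $k\ge N^{2/3+\epsilon}$ and in the bulk for $k\ge N^\epsilon$.

(c) If every row of $H$ has at most $(1-\gamma)N$ variables in common with every row of $H'$, then $d\ge\gamma N^2/2$. Consider the partial transpose $H'_{(i,k),(j,l)}=H_{(i,l),(j,k)}$, where $N=n_1n_2$ and $n_1,n_2\ge2$. Two rows share at most $n_1+n_2-1\le 3N/4$ variables, so $d\ge N^2/8$. Hence a Wigner matrix and its partial transpose have asymptotically independent local spectra.
\end{remark}

\begin{remark}
The phenomenon is a local one. For the partial transpose we have $\Tr H^2=\Tr (H')^2$, so the full spectra are dependent. Moreover, if $d=o(N^2)$, then $N^{-1}\E\|H-H''\|_{\HS}^2\to0$, so the two matrices agree on the macroscopic scale.

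We do not describe the critical regime $d=N^{o(1)}d_*$, about which \cite{BLZ,BCEHK} give finer information for their respective patterns. We also do not treat complex Hermitian matrices, or the mutual independence of three or more matrices.
\end{remark}

\subsection{Organization of the paper and outline of proofs}
Section~\ref{sec_prelim} recalls the local law and the relaxation results for Dyson Brownian motion, and defines the spectral sample. In Section~\ref{sec_main} we state four propositions and deduce the main results from them. Throughout we use the parameters
\begin{equation}\label{params}
\Psi:=\frac1{N\ell}\,,\qquad I:=N\Psi^2\,,\qquad\text{so that}\qquad d_*=\frac{N^2}{I}\,.
\end{equation}
Thus $(\Psi,I)=(N^{-1/3},N^{1/3})$ at the edge and $(\Psi,I)=(1,N)$ in the bulk. Up to small powers of $N$, the argument runs as follows.
\begin{enumerate}
\item The spectral sample of a local statistic is invariant under relabelings. It is concentrated on graphs with about $I$ edges and mostly bounded degrees. This is proved in Section~\ref{sec_size}.
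\item These graphs have almost no vertices of odd degree. This is proved in Section~\ref{sec_unmatched}.
\item Take a graph as in (1), label it at random, and move each edge to the position that its variable occupies in $H'$. If $Id/N^2$ is large, then with high probability either some variable does not occur in $H'$, or the new graph has many vertices of odd degree. This is proved in Section~\ref{sec_comb}.
\end{enumerate}
Applying (1) and (3) to $H$ and (2) to $H'$ shows that the two statistics live on almost orthogonal subspaces. The appendix contains the proof of a routine derivative bound.

\smallskip
\emph{Notation.} We write $X\prec Y$ if $\P(|X|>N^\tau Y)\le N^{-D}$ for all fixed $\tau,D>0$ and sufficiently large $N$, uniformly in all indices. For deterministic quantities this means $|X|\le N^\tau Y$. The norm of $L^2(\P)$ is $\|\cdot\|_2$. Positive constants independent of $N$ are denoted by $c$ and $C$, and $N$ is always assumed to be large. We write $\partial_e$ for the derivative with respect to the entry at position $e$, so that $H_{ab}$ and $H_{ba}$ vary together.

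\section{Preliminaries}\label{sec_prelim}

\subsection{Local law and derivative bounds}
By a \emph{Wigner matrix} we mean a real symmetric matrix whose entries are centered and independent up to symmetry, with $\E H_{ab}^2=1/N$ for $a\neq b$ and with all $\sqrt NH_{ab}$ uniformly sub-Gaussian. Let $G(z):=(H-z)^{-1}$, and let $m$ be the Stieltjes transform of the semicircle density $\rho_{sc}$.

\begin{theorem}[Local law and rigidity \cite{EYY}; see also {\cite[Section 2]{SX}}]\label{local_law}
Let $H$ be a Wigner matrix and fix $\gamma>0$. Uniformly in $z=x+\ii\eta$ with $|x|\le5$ and $N^{-1+\gamma}\le\eta\le10$,
\[
\max_{a,b}|G_{ab}(z)-m(z)\delta_{ab}|\prec\sqrt{\frac{\Im m(z)}{N\eta}}+\frac1{N\eta}\,.
\]
Moreover $\big|\|H\|-2\big|\prec N^{-2/3}$ and $\sup_J\big|\#\{j:\lambda_j\in J\}-N\int_J\rho_{sc}\big|\prec1$, where $J$ ranges over intervals.
\end{theorem}

We call a function of $H$ \emph{admissible} if it is a local statistic, or if it equals $\X_f$ for a smooth $f$ with $f'\in C_c^\infty(\R)$. Integrating the last estimate of Theorem~\ref{local_law} against $f'$ gives
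\begin{equation}\label{var}
\Var F\prec1\qquad\text{for every admissible }F.
\end{equation}

\begin{lemma}\label{lemma_deriv}
Let $H$ be a Wigner matrix and let $F$ be admissible. Let $\widehat H$ range over the matrices obtained from $H$ by multiplying the entries at two positions by numbers in $[-1,1]$. For $1\le k\le5$ and $h\in C_c^\infty(\R)$,
\[
\sup_{\widehat H}|\partial_{e_1}\cdots\partial_{e_k}F(\widehat H)|\prec\Psi\,,\qquad\qquad \sup_{\widehat H}\|\partial_{e_1}P_h(\widehat H)\|_{\HS}\prec\Psi\,.
\]
If $F=\X_f$ and $e_1\cap e_2=\emptyset$, then $\sup_{\widehat H}|\partial_{e_1}\partial_{e_2}F(\widehat H)|\prec\Psi^2$. The same bounds hold for the $L^r$ norms of these suprema, for every fixed $r<\infty$.
\end{lemma}

The proof is given in the appendix. We use this lemma, together with H\"older's inequality, to bound all coefficients and remainders in the Taylor expansions below.

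\subsection{Relaxation of Dyson Brownian motion}
Let $W$ be a GOE matrix independent of $H$, with variance $1/N$ off the diagonal and $2/N$ on it. Set
\[
H_t:=\ee^{-t/2}H+\sqrt{1-\ee^{-t}}\,W\,.
\]
Given $H$, the spectrum of $H_t$ has the law at time $t$ of the solution of
\begin{equation}\label{dbm}
\dd\lambda_k=\sqrt{\frac2N}\,\dd B_k+\Big(\frac1N\sum_{l\ne k}\frac1{\lambda_k-\lambda_l}-\frac{\lambda_k}2\Big)\dd t
\end{equation}
started from the spectrum of $H$. The law of the GOE spectrum is stationary for \eqref{dbm}.

\begin{theorem}[Bourgade {\cite[Theorem 2.8]{Bourgade}}]\label{thm_B}
Let $H$ be as in Assumption~\ref{assump}. Let $\lambda(t)$ and $\widetilde\lambda(t)$ solve \eqref{dbm} with the same Brownian motions, started from the spectra of $H$ and of an independent GOE matrix. Then $\max_k|\lambda_k(t)-\widetilde\lambda_k(t)|\prec(Nt)^{-1}$, uniformly in $0<t\le1$.
\end{theorem}

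\begin{theorem}[Landon, Sosoe and Yau {\cite[Theorem 2.2]{LSY}}]\label{thm_LSY}
Fix $E\in\R$ and $\kappa>0$. Let $g\ge N^{-1+\kappa}$, $r\le N^{-\kappa}$ and $N^\kappa g\le s\le N^{-\kappa}r^2$. Let $V$ be a deterministic real symmetric matrix with $\|V\|\le N^C$, such that $m_V(z):=N^{-1}\Tr(V-z)^{-1}$ satisfies
\[
c\le\Im m_V(x+\ii\eta)\le C\qquad\text{for }|x-E|\le r,\ \ g\le\eta\le10\,.
\]
Let $m_s(z)$ be the unique solution of $m_s=m_V(z+sm_s)$ in the upper half-plane, and set $\rho_s:=\pi^{-1}\Im m_s(E+\ii0)$. Then all correlation functions of the eigenvalues of $N\rho_s(V+\sqrt s\,W-E)$ converge vaguely to those of the bulk limit $\mathrm{Sine}_1$ of the GOE, normalized to have unit intensity.
\end{theorem}

We use these results only through the following consequence.

\begin{lemma}\label{lemma_relax}
Let $H$ be as in Assumption~\ref{assump}, let $F$ be a local statistic, and let $t=N^\gamma/I$ with $0<\gamma\le1/20$ fixed. There is a bounded deterministic sequence $c_N$ such that $\|\E[F(H_t)\,|\,H]-c_N\|_2\to0$.
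\end{lemma}

\begin{proof}
At the edge, Theorem~\ref{thm_B} gives $|\lambda_k(t)-\widetilde\lambda_k(t)|\prec N^{-\gamma}\ell$. By rigidity, the number of eigenvalues that contribute to $F$ is $O_\prec(1)$. Hence the values of $F$ on $\lambda(t)$ and $\widetilde\lambda(t)$ differ by $O_\prec(N^{-\gamma})$. Since $\widetilde\lambda(t)$ is a GOE spectrum independent of $H$, we can take $c_N=\E F(W)$.

In the bulk, set $V=\ee^{-t/2}H$, $s=1-\ee^{-t}$, $g=N^{-1+\gamma/2}$ and $r=N^{-1/10}$. By Theorem~\ref{local_law}, with probability tending to one, $\|V\|\le3$ and $|m_V-m|\le N^{-\gamma/8}$ on the domain in Theorem~\ref{thm_LSY}. Fix any sequence of matrices $V$ with these properties.

Let $\mathbb D$ be a small fixed closed disc around $m(E+\ii0)$. For large $N$ and all sufficiently small $\eta>0$, the map $\zeta\mapsto m_V(E+\ii\eta+s\zeta)$ sends $\mathbb D$ into itself. Its fixed point $m_s(E+\ii\eta)$ therefore lies in $\mathbb D$, and so $\rho_s\to\rho_{sc}(E)$. The process $\mathrm{Sine}_1$ is determined by its correlation functions. Thus Theorem~\ref{thm_LSY} shows that $\E F(V+\sqrt sW)$ converges to a limit that does not depend on the sequence $V$. Since $F$ is bounded, the claim follows.
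\end{proof}

\subsection{The spectral sample}
We regard a function $F$ of $H$ as a function of the i.i.d.\ variables $x_e:=\sqrt NH_e$, $e\in\cE$. Let $\Pi$ be one of the following orthogonal projections in $L^2(\mu)$:
\begin{itemize}
\item the \emph{linear projection} onto the span of the function $x$;
\item if $\mu$ is symmetric, the \emph{odd projection} onto the odd functions.
\end{itemize}
In both cases $\Pi1=0$ and $\Pi x=x$. We write $\Pi_e$ for this projection acting on the variable $x_e$, and $\E_e$ for the expectation over $x_e$. Subsets $\Gamma\subset\cE$ are viewed as graphs on $[N]$, and $\deg_\Gamma v$ counts the edges of $\Gamma$ at $v$, loops excluded.

\begin{definition}
For square integrable $F$ and $\Gamma\subset\cE$, set
\[
F_\Gamma:=\prod_{e\in\Gamma}\Pi_e\prod_{e\notin\Gamma}(1-\Pi_e)\,(F-\E F)\,,\qquad\qquad \nu_F(\Gamma):=\|F_\Gamma\|_2^2\,.
\]
The measure $\nu_F$ on graphs is the \emph{spectral sample} of $F$.
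\end{definition}

The $F_\Gamma$ are orthogonal and sum to $F-\E F$. Hence $\nu_F$ has total mass $\Var F$, and
\begin{equation}\label{marginals}
\nu_F(\{\Gamma:\ e,e'\in\Gamma\})=\|\Pi_e\Pi_{e'}F\|_2^2\,,\qquad e,e'\in\cE\,.
\end{equation}
If $F$ depends only on the spectrum, then $\nu_F(\sigma\Gamma)=\nu_F(\Gamma)$ for every permutation $\sigma$.

We say that a function is of \emph{type} $\Gamma$ if it is fixed by $\Pi_e$ for $e\in\Gamma$ and annihilated by $\Pi_e$ for $e\notin\Gamma$. Let $\Phi$ be of type $\Gamma$. Since $\Pi1=0$, the random variable $\Phi(H)$ is fixed by the projection acting on $\xi_i$ if $i\in p(\Gamma)$, and is annihilated by it for all other $i\in\mathbb N$. Consequently, if $\Phi'$ is of type $\Gamma'$,
\begin{equation}\label{orth}
\E\big[\Phi(H)\Phi'(H')\big]=0\qquad\text{unless}\qquad p(\Gamma)=q(\Gamma')\,.
\end{equation}

\section{Proof of the main results}\label{sec_main}

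We record parities in the vector space $\mathbb F_2^{[N]\sqcup\cE}$, with standard basis $(\one_w)$ and Hamming weight $|\cdot|$. Set $\beta(ab):=\one_a+\one_b$, which vanishes for loops. Let $\pi:=q^{-1}\circ p$, defined on the positions whose variable also occurs in $H'$, and put
\[
\alpha(e):=\begin{cases}\beta(\pi e)&\text{if $\pi e$ is defined},\\ \one_e&\text{otherwise}.\end{cases}
\]
We extend $\alpha$ and $\beta$ to graphs by summation. Then $|\beta(\Gamma)|$ is the number of vertices of odd degree, and
\begin{equation}\label{transfer}
p(\Gamma)=q(\Gamma')\quad\Longrightarrow\quad\alpha(\Gamma)=\beta(\Gamma')\,.
\end{equation}

The first three propositions describe the spectral sample. Unless stated otherwise, they hold for both projections.

\begin{proposition}\label{prop_upper}
For admissible $F$,
\[
\int|\Gamma|\,\dd\nu_F\prec I\,,\qquad \int\sum_v(\deg_\Gamma v)^2\,\dd\nu_F\prec I\,,\qquad\int\#\{\text{loops of }\Gamma\}\,\dd\nu_F\prec1\,.
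\]
If $F=\X_f$, then also $\int|\Gamma|^2\,\dd\nu_F\prec I^2$.
\end{proposition}

\begin{proposition}\label{prop_lower}
For a local statistic $F$ and fixed $0<\delta\le1/20$, we have $\nu_F(|\Gamma|<2IN^{-\delta})\to0$.
\end{proposition}

\begin{proposition}\label{prop_parity}
For the linear projection and admissible $F$, we have $\int|\beta(\Gamma)|\,\dd\nu_F\prec\Psi^2$. For the odd projection and any square integrable function $F$ of the spectrum, $\nu_F$ is supported on graphs with $\beta(\Gamma)=0$.
\end{proposition}

Suppose now that $d\ge N^\epsilon d_*$, and set $\delta:=\epsilon/20$. Since $d\le N^2$, we have $N^{20\delta}\le I\le N$, and in particular $\delta\le1/20$. We call a graph $\Gamma$ \emph{spread} if
\begin{equation}\label{spread}
|\Gamma|\ge2IN^{-\delta},\qquad\sum_v(\deg_\Gamma v)^2\le IN^\delta,\qquad\#\{\text{loops of }\Gamma\}\le N^\delta.
\end{equation}

\begin{proposition}\label{prop_comb}
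Suppose that $d\ge N^\epsilon d_*$. If $\Gamma$ is spread and $\sigma$ is a uniformly random permutation of $[N]$, then $\P\big(|\alpha(\sigma\Gamma)|\le2N^\delta\big)\le CN^{-8\delta}$.
\end{proposition}

The proofs are postponed to Sections~\ref{sec_size}--\ref{sec_comb}. Define the families of graphs
\[
\mathcal A:=\{\Gamma:\ |\alpha(\Gamma)|\le2N^\delta\}\,,\qquad\qquad\mathcal B:=\{\Gamma:\ |\beta(\Gamma)|>N^\delta\}\,.
\]
Let $F$ be admissible. Both $\nu_F$ and the conditions \eqref{spread} are invariant under relabelings. By Proposition~\ref{prop_comb}, the spread graphs in $\mathcal A$ therefore have mass at most $CN^{-8\delta}\Var F$. By Proposition~\ref{prop_upper} and Markov's inequality, the graphs that violate one of the last two conditions in \eqref{spread} have mass $O_\prec(N^{-\delta})$. With \eqref{var} we obtain
\begin{equation}\label{massA}
\nu_F\big(\mathcal A\cap\{|\Gamma|\ge2IN^{-\delta}\}\big)\prec N^{-\delta}.
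\end{equation}
For the linear projection and an admissible $F'$ of any window, Proposition~\ref{prop_parity} gives
\begin{equation}\label{massB}
\nu_{F'}(\mathcal B)\prec N^{-\delta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_values}]
By \eqref{orth},
\[
\Cov\big(F(H),F'(H')\big)=\sum_{p(\Gamma)=q(\Gamma')}\E\big[F_\Gamma(H)F'_{\Gamma'}(H')\big]\,.
\]
Each $\Gamma$ and each $\Gamma'$ occurs at most once in this sum. By \eqref{transfer}, every term has $\Gamma\in\mathcal A$ or $\Gamma'\in\mathcal B$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{cov}
\big|\Cov\big(F(H),F'(H')\big)\big|\le\big(\nu_F(\mathcal A)\Var F'\big)^{1/2}+\big(\nu_{F'}(\mathcal B)\Var F\big)^{1/2}.
\end{equation}
By \eqref{massA} and Proposition~\ref{prop_lower}, $\nu_F(\mathcal A)\to0$ for both projections.

For part (1) we use the linear projection. Since $F$ and $F'$ are bounded, the claim follows from \eqref{massB} and \eqref{cov}.

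For part (2) we use the odd projection and take $F'(H'):=\E[F(H)\,|\,\lambda'_1,\dots,\lambda'_N]$. Then $\nu_{F'}(\mathcal B)=0$ by Proposition~\ref{prop_parity}, and the covariance equals $\Var F'$. Hence \eqref{cov} gives $\Var F'\le\nu_F(\mathcal A)\to0$.
\end{proof}

For eigenvectors we use that the entries of a spectral projection are derivatives of a linear statistic. This link between the variance of an eigenvalue and the sensitivity of its eigenvector goes back to Chatterjee \cite{Cha2} and also underlies \cite{BLZ}.

\begin{proof}[Proof of Theorem~\ref{thm_vectors}]
Choose $h\in C_c^\infty(\R)$ with $h\ge0$ and $h=1$ on $[-R,R]$. It suffices to bound $\E\Tr P_h(H)P_h(H')$. Let $F:=\X_f$ with $f'=h$, and use the linear projection.

We have $P_h(H)_{ab}=\ell\,\partial_{ab}F/2$ for $a\ne b$, and $P_h(H)_{aa}=\ell\,\partial_{aa}F\prec1/N$. Set $D_eF:=\E_e[x_eF]$. A Taylor expansion in $x_e$ and Lemma~\ref{lemma_deriv} give $\|D_eF-N^{-1/2}\partial_eF\|_2\prec\Psi/N$. Since $N\ell^2=1/I$, it follows that
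\begin{equation}\label{overlap}
\E\Tr P_h(H)P_h(H')=\frac1{2I}\sum_{\text{edges }e}\E\big[D_eF(H)\,D_eF(H')\big]+O_\prec(N^{-1/2})\,.
\end{equation}

Now $D_eF=\sum_{\Gamma\ni e}D_eF_\Gamma$. For $\Gamma\ni e$ we have $F_\Gamma=x_eD_eF_\Gamma$, so $D_eF_\Gamma$ is of type $\Gamma\setminus\{e\}$ and has squared norm $\nu_F(\Gamma)$. By \eqref{orth}, only pairs $\Gamma,\Gamma'\ni e$ with $p(\Gamma\setminus\{e\})=q(\Gamma'\setminus\{e\})$ contribute to \eqref{overlap}. For fixed $e$, each member of such a pair determines the other. By \eqref{transfer} these pairs satisfy $|\alpha(\Gamma)|\le|\beta(\Gamma')|+4$, so again $\Gamma\in\mathcal A$ or $\Gamma'\in\mathcal B$.

Let $\widetilde\nu(\Gamma):=|\Gamma|\,\nu_F(\Gamma)$, which has total mass $O_\prec(I)$ by Proposition~\ref{prop_upper}. Applying the Cauchy--Schwarz inequality to the sum over $e$ and $\Gamma$, we get
\[
\Big|\sum_{\text{edges }e}\E\big[D_eF(H)\,D_eF(H')\big]\Big|\prec I^{1/2}\big(\widetilde\nu(\mathcal A)^{1/2}+\widetilde\nu(\mathcal B)^{1/2}\big)\,.
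\]
The last bound in Proposition~\ref{prop_upper} gives $\widetilde\nu(\mathcal C)\prec I\,\nu_F(\mathcal C)^{1/2}$ for every family $\mathcal C$. Also $\widetilde\nu(|\Gamma|<2IN^{-\delta})\prec IN^{-\delta}$ by \eqref{var}. Together with \eqref{massA} and \eqref{massB}, this shows that $\widetilde\nu(\mathcal A)+\widetilde\nu(\mathcal B)\prec IN^{-\delta/2}$. Hence \eqref{overlap} is $O_\prec(N^{-\delta/4})=O_\prec(N^{-\epsilon/80})$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_stable}]
The matrices $H$ and $H''$ agree outside a set $B$ of $d$ positions, and $F(H'')=F(H')$. Let $\Phi$ be $F$ or $P_h$, with the Hilbert--Schmidt norm in the second case. The function $\overline\Phi:=\prod_{e\in B}\E_e\,\Phi$ does not depend on the entries in $B$, so $\overline\Phi(H)=\overline\Phi(H'')$. By the Efron--Stein inequality and Lemma~\ref{lemma_deriv},
\[
\|\Phi-\overline\Phi\|_2^2\le\sum_{e\in B}\big\|\Phi-\Phi|_{x_e=0}\big\|_2^2\prec\frac{d\,\Psi^2}N=\frac d{d_*}\,.
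\]
This holds for both $H$ and $H''$, and the triangle inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $\zeta:=N^{2/3}(\lambda_N-2)$. By edge universality \cite{BEY}, $\zeta$ converges in law to $\mathrm{TW}_1$, and $N^{2/3}(\lambda_N-\lambda_{N-1})$ converges in law to a strictly positive random variable.

Let $d\ge N^{5/3+\epsilon}$. Take $f\ge0$ supported in $[r,R+1]$ and equal to one on $[r+1/R,R]$. Take $\varphi$ with values in $[0,1]$ such that $\varphi(0)=1$ and $\varphi=0$ on $[1,\infty)$. Then $\varphi(\X_f)$ equals the indicator of $\{\zeta\le r\}$ unless $\zeta\in[r,r+1/R]\cup[R,\infty)$. Applying Theorem~\ref{thm_values} and letting $R\to\infty$ gives \eqref{question}. The statement on eigenvectors follows from Theorem~\ref{thm_vectors} and the tightness of $\zeta$.

Let $d\le N^{5/3-\epsilon}$. Take $h\in C_c^\infty(\R)$ vanishing on $(-\infty,-R]$ and strictly increasing on $[-R,R]$. Suppose that both rescaled largest eigenvalues lie in $[-R/2,R/2]$, which has probability close to one for large $R$. Then the largest eigenvalue of $P_h(H)$ is $h(\zeta)$, with eigenvector $u_N$, and likewise for $H''$. The gap below $h(\zeta)$ is bounded away from zero in probability. Since $\|P_h(H)-P_h(H'')\|_{\HS}\to0$ in probability by Theorem~\ref{thm_stable}, the inequalities of Weyl and Davis--Kahan give both claims.
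\end{proof}

\section{The size of the spectral sample}\label{sec_size}

\subsection{Proof of Proposition~\ref{prop_upper}}
The projection $\Pi_e$ annihilates functions that do not depend on $x_e$. The projection $1-\E_e-\Pi_e$ annihilates functions that are affine in $x_e$. We may therefore subtract Taylor polynomials at $x_e=0$ or $x_{e'}=0$ before applying these projections. For $e\ne e'$, Lemma~\ref{lemma_deriv} then gives
\begin{equation}\label{influences}
\|\Pi_eF\|_2\prec\frac\Psi{\sqrt N}\,,\qquad\|\Pi_e\Pi_{e'}F\|_2\prec\frac\Psi N\,,\qquad\|(1-\E_e-\Pi_e)F\|_2\prec\frac\Psi N\,.
\end{equation}
If $F=\X_f$ and $e\cap e'=\emptyset$, the second bound improves to $\Psi^2/N$.

We now sum \eqref{marginals} over the following sets of pairs $(e,e')$.
\begin{itemize}
\item The $O(N^2)$ pairs with $e=e'$ contribute $O_\prec(N\Psi^2)=O_\prec(I)$. Among them, the $N$ loops contribute $O_\prec(\Psi^2)$, and $\Psi\le1$.
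\item The $O(N^3)$ pairs of distinct positions with a common vertex contribute $O_\prec(N\Psi^2)=O_\prec(I)$.
\item For $F=\X_f$, the $O(N^4)$ disjoint pairs contribute $O_\prec(N^2\Psi^4)=O_\prec(I^2)$.
\end{itemize}
These estimates imply all four claims.\qed

\subsection{Proof of Proposition~\ref{prop_lower}}
Set $t:=N^{\delta/2}/I$ and
\[
Q:=\prod_{e\in\cE}\big(\ee^{-t/2}+(1-\ee^{-t/2})\E_e\big)\,.
\]
This operator averages over resampling each entry independently with probability $1-\ee^{-t/2}$.

\smallskip
\textbf{Step 1: $\Var(QF)\to0$.} Let $c_N$ be as in Lemma~\ref{lemma_relax} with $\gamma=\delta/2$, and put $\widetilde F:=F-c_N$. Both $\|Q\widetilde F\|_2^2$ and $\|\E[\widetilde F(H_t)|H]\|_2^2$ have the form $\E[\widetilde F(Y)\widetilde F(Y')]$. Here $Y$ and $Y'$ are conditionally independent given $H$. They are obtained from $H$ by resampling in the first case, and are copies of $H_t$ in the second.

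In both cases the pairs $(y_e,y_e'):=\sqrt N(Y_e,Y_e')$ are independent for different $e$. They are centered, and for an edge $e$ they satisfy
\[
\E y_e^2=\E(y_e')^2=1\,,\qquad\qquad\E y_ey_e'=\ee^{-t}.
\]
Moreover $\E\,y_e^i(y_e')^j=\E x_e^{i+j}+O(t)$ for every position $e$ and $i+j\le4$. Thus the two laws of $(y_e,y_e')$ have equal first moments, equal second moments unless $e$ is a loop, and moments up to order four that differ by $O(t)$.

We exchange the two laws one position at a time, following Lindeberg's method \cite{Cha1,TV}. At each step we expand $\widetilde F(Y)\widetilde F(Y')$ to fourth order around $y_e=y_e'=0$. Every intermediate $Y$ and $Y'$ is a Wigner matrix, and $\widetilde F$ is bounded. By Lemma~\ref{lemma_deriv}, all derivatives of orders one to five are therefore $O_\prec(\Psi)$. The total error is
\[
O_\prec\Big(N^2\big(tN^{-3/2}+N^{-5/2}\big)\Psi+N\cdot tN^{-1}\Psi\Big)=O_\prec\big(N^{\delta/2-1/6}\big)\,,
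\]
where we used $t\sqrt N\,\Psi=N^{\delta/2-1/2}\Psi^{-1}$ and $\Psi\ge N^{-1/3}$. By Lemma~\ref{lemma_relax} we conclude that $\Var(QF)\le\|Q\widetilde F\|_2^2\to0$.

\smallskip
\textbf{Step 2: Conclusion.} For $\Gamma\subset S\subset\cE$, let
\[
F_{S,\Gamma}:=\prod_{e\in\Gamma}\Pi_e\prod_{e\in S\setminus\Gamma}(1-\E_e-\Pi_e)\prod_{e\notin S}\E_e\,(F-\E F)\,.
\]
These functions are orthogonal. They satisfy $F_\Gamma=\sum_{S\supset\Gamma}F_{S,\Gamma}$ and $QF_{S,\Gamma}=\ee^{-t|S|/2}F_{S,\Gamma}$. Using the last bound in \eqref{influences}, we find
\[
\sum_{S,\Gamma}\ee^{-t|S|}\|F_{S,\Gamma}\|_2^2=\Var(QF)\,,\qquad\sum_{S,\Gamma}|S\setminus\Gamma|\,\|F_{S,\Gamma}\|_2^2=\sum_e\|(1-\E_e-\Pi_e)F\|_2^2\prec1\,.
\]
If $|\Gamma|<2IN^{-\delta}$, then either $|S|\le1/t$ or $|S\setminus\Gamma|\ge1/(2t)$. Hence
\[
\nu_F\big(|\Gamma|<2IN^{-\delta}\big)\le\ee\cdot\Var(QF)+O_\prec(t)\to0\,.\qquad\qquad\qed
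\]

\section{Unmatched indices}\label{sec_unmatched}

In this section we prove Proposition~\ref{prop_parity}. Fix a vertex $v$, and number the edges at $v$ by $1,\dots,n$, where $n=N-1$. Let $R_j$ be the operator that replaces $x_j$ by $-x_j$ in a function. Changing all these signs conjugates $H$ by a diagonal orthogonal matrix. Hence every function $F$ of the spectrum satisfies
\begin{equation}\label{gauge}
R_1\cdots R_nF=F\,.
\end{equation}
Let $\Sigma_j:=1-2\Pi_j$. These are commuting unitary operators on $L^2$, and $\Sigma:=\Sigma_1\cdots\Sigma_n$ multiplies $F_\Gamma$ by $(-1)^{\deg_\Gamma v}$. Therefore
\begin{equation}\label{oddmass}
\nu_F(\deg_\Gamma v\text{ is odd})=\tfrac14\|\Sigma F-F\|_2^2\,.
\end{equation}

\subsection{The odd projection}
In this case $\Sigma_j=R_j$, so \eqref{oddmass} vanishes by \eqref{gauge}. This proves the second statement of Proposition~\ref{prop_parity}.

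\subsection{The linear projection}
Now $R_j$ need not preserve the law of $x_j$, and we apply it only to functions that are defined everywhere. We will show that, for admissible $F$,
\begin{equation}\label{goal}
\|\Sigma F-F\|_2\prec\Psi N^{-1/2}.
\end{equation}
The first statement of Proposition~\ref{prop_parity} then follows by summing \eqref{oddmass} over $v$.

Set $F^{(j)}:=R_{j+1}\cdots R_nF$. Then $F^{(j-1)}=R_jF^{(j)}$ and $F^{(n)}=F$, and $F^{(0)}=F$ by \eqref{gauge}. Telescoping gives
\begin{equation}\label{telescope}
\Sigma F-F=\sum_{j=1}^n\Sigma_1\cdots\Sigma_{j-1}(\Sigma_j-R_j)F^{(j)}.
\end{equation}
The function $F^{(j)}$ is $F$ evaluated at a matrix with some signs changed. That matrix is again a Wigner matrix, so Lemma~\ref{lemma_deriv} applies to it.

With $\kappa_3:=\E x_j^3$, we have
\[
(\Sigma_j-R_j)1=0\,,\qquad(\Sigma_j-R_j)x_j=0\,,\qquad(\Sigma_j-R_j)x_j^2=-2\kappa_3x_j\,.
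\]
Expand $F^{(j)}$ to second order in $x_j$ around zero. The coefficient of $x_j^2$ is $A_j:=\frac1{2N}\,\partial_j^2F^{(j)}|_{x_j=0}$. The remainder has $L^2$ norm $O_\prec(\Psi N^{-3/2})$, and so does its image under $R_j$. Since the $\Sigma_i$ are unitary, the remainders contribute $O_\prec(\Psi N^{-1/2})$ to \eqref{telescope}. Thus
\begin{equation}\label{leading}
\|\Sigma F-F\|_2\le2|\kappa_3|\,\Big\|\sum_{j=1}^nx_jB_j\Big\|_2+O_\prec(\Psi N^{-1/2})\,,\qquad B_j:=\Sigma_1\cdots\Sigma_{j-1}A_j\,.
\end{equation}

The triangle inequality would bound the sum in \eqref{leading} only by $\Psi$. To gain the missing factor $N^{-1/2}$, we use that $B_j$ does not depend on $x_j$. For $j\ne k$ this implies
\[
\big|\E[x_jB_j\,x_kB_k]\big|=\big|\E\big[\E_k[x_kB_j]\;\E_j[x_jB_k]\big]\big|\le\|\Pi_kB_j\|_2\,\|\Pi_jB_k\|_2\,.
\]
The $\Sigma_i$ are unitary and commute with $\Pi_k$. By Lemma~\ref{lemma_deriv},
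\[
\|B_j\|_2=\|A_j\|_2\prec\frac\Psi N\,,\qquad\qquad\|\Pi_kB_j\|_2=\big\|\Pi_k\big(A_j-A_j|_{x_k=0}\big)\big\|_2\prec\frac\Psi{N^{3/2}}\,.
\]
It follows that
\[
\Big\|\sum_jx_jB_j\Big\|_2^2\prec N\cdot\frac{\Psi^2}{N^2}+N^2\cdot\frac{\Psi^2}{N^3}=\frac{2\Psi^2}N\,.
\]
Inserting this into \eqref{leading} proves \eqref{goal}.\qed

\section{Placements far from a relabeling}\label{sec_comb}

In this section we prove Proposition~\ref{prop_comb}. We will use twice the following consequence of the injectivity of $\pi$:
\begin{equation}\label{few}
\text{each coordinate lies in the support of $\alpha(e)$ for at most $N$ positions $e$.}
\end{equation}

\subsection{Testing with four-cycles}
Let $\varrho$ be the fraction of quadruples $(a,a',b,b')$ of distinct vertices for which
\begin{equation}\label{square}
\alpha(ab)+\alpha(a'b)+\alpha(ab')+\alpha(a'b')\ne0\,.
\end{equation}
If $\pi$ is induced by a relabeling, then $\varrho=0$. The next lemma is a stable converse. Its proof starts with the averaging argument familiar from the coboundary expansion of complete complexes \cite{LM}, and ends with the reconstruction of vertices from stars in Whitney's theorem \cite{Whitney}.

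\begin{lemma}\label{lemma_whitney}
We have $d\le C(\varrho N^2+N)$.
\end{lemma}

\begin{proof}
By averaging, we can choose $a'\ne b'$ such that at most $\varrho N^2$ of the quadruples $(a,a',b,b')$ satisfy \eqref{square}. Put $\phi(a):=\alpha(ab')+\alpha(a'b')$ and $\psi(b):=\alpha(a'b)$. Call an edge $ab$ \emph{good} if it avoids $a'$ and $b'$, is not mapped to a loop by $\pi$, and satisfies
\begin{equation}\label{good}
\alpha(ab)=\phi(a)+\psi(b)=\phi(b)+\psi(a)\,.
\end{equation}
The number $D$ of edges that are not good is at most $\varrho N^2+3N$. If $D\ge N^2/1000$ the lemma is trivial, so assume the opposite.

Let $A$ be the set of vertices that lie in at most $N/20$ edges that are not good. Then $N-|A|\le40D/N\le N/25$. Let $\mathcal G$ be the graph of good edges inside $A$. Every vertex of $A$ has at least $9N/10$ neighbours in $\mathcal G$. Hence any five vertices of $A$ have at least $N/2$ common neighbours.

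\smallskip
\textbf{Step 1: $\pi$ maps the triangles of $\mathcal G$ to triangles.} By \eqref{good}, $\phi+\psi$ takes the same value at both ends of a good edge. Since $\mathcal G$ is connected, it equals a constant $\theta$ on $A$. Thus $\alpha(ab)=\phi(a)+\phi(b)+\theta$ on $\mathcal G$, and $\alpha$ sums to $\theta$ around every triangle of $\mathcal G$.

The graph $\mathcal G$ has at least $cN^3$ triangles. By \eqref{few}, a given coordinate can appear in at most $N^2$ of these sums. Therefore $\theta=0$.

Every edge of $\mathcal G$ lies in a triangle, and a term $\one_e$ cannot be cancelled by the other two edges. So $\pi$ is defined on all of $\mathcal G$. Three distinct edges whose values of $\beta$ sum to zero form a triangle, which proves the claim.

\smallskip
\textbf{Step 2: $\pi$ maps the stars of $\mathcal G$ into stars.} Recall that four or more distinct, pairwise intersecting edges have a common vertex. Let $b_1,b_2$ be neighbours of $a$ in $\mathcal G$. Choose $c_1,c_2,c_3$ adjacent to each other and to $a,b_1,b_2$.

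By Step 1, for $i=1,2$ the four edges $\pi(ab_i),\pi(ac_1),\pi(ac_2),\pi(ac_3)$ intersect pairwise. Their common vertex is the intersection of $\pi(ac_1)$ and $\pi(ac_2)$, which does not depend on $i$. Hence $\pi(ab_1)$ and $\pi(ab_2)$ intersect. As $b_1,b_2$ were arbitrary, the images of all edges of $\mathcal G$ at $a$ have a common vertex $\sigma(a)$.

\smallskip
\textbf{Step 3: Conclusion.} The map $\sigma$ is injective on $A$, since otherwise at least $9N/5-1$ distinct edges would pass through one vertex. Therefore $\pi(ab)=\{\sigma a,\sigma b\}$ for all $ab\in\mathcal G$. Extend $\sigma$ to a permutation of $[N]$. Then $p(e)=q(\sigma e)$ for all $e\in\mathcal G$, and at most $D+N(N-|A|)+N\le41D+N$ positions lie outside $\mathcal G$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_comb}}
Since $d\ge N^\epsilon d_*\ge N^{1+\epsilon}$, Lemma~\ref{lemma_whitney} and \eqref{params} give
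\begin{equation}\label{rho}
\varrho\ge cN^{20\delta}/I\,.
\end{equation}
Set $L:=N^{4\delta}$ and $n:=\lfloor IN^{-12\delta}\rfloor$. Recall that $N^{20\delta}\le I\le N$.

\smallskip
\textbf{Step 1: Choice of separated vertices.} By \eqref{spread}, $\Gamma$ has at least $IN^{-\delta}$ edges. By the Cauchy--Schwarz inequality, it therefore has at least $4IN^{-3\delta}$ vertices of positive degree. The degrees that exceed $L$ sum to at most $IN^\delta/L=IN^{-3\delta}$.

Discard the vertices of degree greater than $L$, their neighbours, and the vertices that carry a loop. At least $IN^{-3\delta}$ vertices of positive degree remain. Each of them has at most $3L^2$ vertices within distance two. We can thus greedily choose $2n$ of them, $v_1,v_1',\dots,v_n,v_n'$, at mutual distance at least three in $\Gamma$.

Let $Y_i$ be the set of neighbours of $v_i$ and $v_i'$, and let $U_i:=Y_i\cup\{v_i,v_i'\}$. Then $1\le|Y_i|\le2L$, and the sets $U_i$ are disjoint.

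\smallskip
\textbf{Step 2: Switchings.} Let $s_1,\dots,s_n$ be independent fair bits, independent of $\sigma$. Let $\tau$ be the product of the transpositions $(v_i\,v_i')$ over those $i$ with $s_i=1$. Then $\sigma\tau$ is again uniform, and
\begin{equation}\label{switch}
\alpha(\sigma\tau\Gamma)=\alpha(\sigma\Gamma)+\sum_{i=1}^ns_i\Delta_i\,,\qquad\Delta_i:=\sum_{y\in Y_i}\big(\alpha(\{\sigma v_i,\sigma y\})+\alpha(\{\sigma v_i',\sigma y\})\big)\,.
\end{equation}
The vector $\Delta_i$ depends only on the restriction of $\sigma$ to $U_i$.

\smallskip
\textbf{Step 3: Many $\Delta_i$ are nonzero.} Fix $y\in Y_i$ and $y'\notin U_i$, and let $\sigma':=\sigma\circ(y\,y')$, which is also uniform. Then $\Delta_i(\sigma)+\Delta_i(\sigma')$ is the left side of \eqref{square} for the uniformly random quadruple $(\sigma v_i,\sigma v_i',\sigma y,\sigma y')$. Hence $\P(\Delta_i\ne0)\ge\varrho/2$. By \eqref{rho}, the number $Z:=\#\{i:\Delta_i\ne0\}$ has mean
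\[
M:=\E Z\ge n\varrho/2\ge cN^{8\delta}.
\]

For $i\ne j$, the restrictions of $\sigma$ to $U_i$ and $U_j$ are distributed as independent uniform injections conditioned to have disjoint images. The conditioning event has probability at least $1-CL^2/N$. Therefore
\[
\P(\Delta_i\ne0,\ \Delta_j\ne0)\le\big(1+CL^2/N\big)\,\P(\Delta_i\ne0)\,\P(\Delta_j\ne0)\,,
\]
and so $\Var Z\le M+CM^2L^2/N$. Since $L^2/N\le N^{-12\delta}$, Chebyshev's inequality gives
\begin{equation}\label{many}
\P(Z<M/2)\le CN^{-8\delta}.
\end{equation}

\smallskip
\textbf{Step 4: Few $\Delta_i$ collide.} Fix an ordering of the coordinates. If $\Delta_i\ne0$, let $w_i$ be the first coordinate in its support. Call such an $i$ \emph{spoiled} if $w_i$ lies in the support of $\Delta_j$ for some $j\ne i$.

Condition on the restriction of $\sigma$ to $U_i$, which determines $w_i$. For $j\ne i$, the sum defining $\Delta_j$ involves at most $4L$ edges. Each of them is uniform among the edges that avoid $\sigma(U_i)$, of which there are at least $N^2/4$. By \eqref{few}, the conditional probability that $i$ is spoiled is at most $16nL/N\le16N^{-8\delta}$. The number $Z'$ of spoiled indices thus has mean at most $16N^{-8\delta}M$, and
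\begin{equation}\label{collide}
\P(Z'>M/4)\le64N^{-8\delta}.
\end{equation}

\smallskip
\textbf{Step 5: Conclusion.} Condition on $\sigma$, outside the events in \eqref{many} and \eqref{collide}. There are at least $M/4$ indices $i$ such that $\Delta_i\ne0$ and $i$ is not spoiled. By \eqref{switch}, the corresponding coordinates $w_i$ of $\alpha(\sigma\tau\Gamma)$ are distinct, and their values are independent fair bits. Since $M\ge cN^{8\delta}$, Chebyshev's inequality shows that $|\alpha(\sigma\tau\Gamma)|\le2N^\delta$ has conditional probability at most $CN^{-8\delta}$. As $\sigma\tau$ is uniform, Proposition~\ref{prop_comb} follows.\qed

\appendix
\section{Proof of Lemma~\ref{lemma_deriv}}

Set $z_0:=E+\ii\ell$ and $m_0:=m(z_0)$, and define
\[
\Lambda(H):=\max_{a,b}|G_{ab}(z_0)-m_0\delta_{ab}|+\Im m_0\,.
\]
Let $(\mathbf e_a)$ be the standard basis of $\R^N$. We use the Ward identity $\|G(z)\mathbf e_a\|^2=\Im G_{aa}(z)/\Im z$ and the resolvent identity in the form
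\begin{equation}\label{resolvent}
G(z)=G(z_1)+(z-z_1)\,G(z_1)\big(1+(z-z_1)G(z)\big)G(z_1)\,.
\end{equation}

We first claim that
\begin{equation}\label{Lambda}
\sup_{\widehat H}\Lambda(\widehat H)\prec\Psi\,.
\end{equation}
At the edge, $\Im m_0\le C\sqrt\ell=C\Psi$, so $\Lambda(H)\prec\Psi$ by Theorem~\ref{local_law}. In the bulk, we apply Theorem~\ref{local_law} at $z_1=E+\ii N^{-1+\gamma}$ and use \eqref{resolvent} with $z=z_0$. This gives $\Lambda(H)\prec N^\gamma$ for every $\gamma>0$, hence $\Lambda(H)\prec1=\Psi$.

The matrix $\widehat H-H$ has at most four nonzero entries, each of size $O_\prec(N^{-1/2})$. From $\widehat G=G-G(\widehat H-H)\widehat G$ we obtain $\max_{a,b}|\widehat G_{ab}(z_0)-G_{ab}(z_0)|\prec N^{-1/2}$, uniformly in $\widehat H$. Since $N^{-1/2}\le\Psi$, this proves \eqref{Lambda}.

The rest of the argument is deterministic and applies to any real symmetric matrix. Let $z=E+\ell w$ with $w\notin\R$ in a bounded set. Then $\|1+(z-z_0)G(z)\|\le C/|\Im w|$ and $\|G(z_0)\mathbf e_a\|^2\le\Lambda/\ell$. By \eqref{resolvent} with $z_1=z_0$, and by $G(z)=(1+(z-z_0)G(z))G(z_0)$,
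\begin{equation}\label{entries}
|G_{ab}(z)-m_0\delta_{ab}|\le\frac{C\Lambda}{|\Im w|}\,,\qquad\qquad\|G(z)\mathbf e_a\|^2\le\frac{C\Lambda}{\ell\,|\Im w|^2}\,.
\end{equation}

For $h\in C_c^\infty(\R)$, choose an extension $\widetilde h\in C_c^\infty(\mathbb C)$ with $|\bar\partial\widetilde h(w)|\le C|\Im w|^{10}$. The Helffer--Sj\"ostrand formula reads
\[
P_h=\frac\ell\pi\int\bar\partial\widetilde h(w)\,G(E+\ell w)\,\dd^2w\,.
\]
Since $\partial_eG=-G(\partial_eH)G$, the second bound in \eqref{entries} gives $\|\partial_eP_h\|_{\HS}\le C\Lambda$.

Now let $h=f'$, so that $\partial_e\X_f=\ell^{-1}\Tr\big((\partial_eH)P_h\big)$. Then $\partial_{e_1}\cdots\partial_{e_k}\X_f$ is a sum of boundedly many terms of the form
\[
\pm\frac1\pi\int\bar\partial\widetilde h(w)\prod_{j=1}^kG_{a_jb_j}(E+\ell w)\,\dd^2w\,.
\]
Replacing every factor by $m_0\delta_{a_jb_j}$ gives zero, because $\int\bar\partial\widetilde h\,\dd^2w=0$. By \eqref{entries}, each term is therefore at most $C(\Lambda+\Lambda^k)$. If $k=2$ and $e_1\cap e_2=\emptyset$, both factors are off-diagonal, and each term is at most $C\Lambda^2$.

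Together with \eqref{Lambda} and $\Psi\le1$, this proves the bounds for $\X_f$ and $P_h$. The bounds for local statistics follow from the chain rule. Finally, $\Lambda\le N+2$ always holds, so all the bounds carry over to $L^r$ norms.\qed

\begin{thebibliography}{99}

\bibitem{ALR} M.~Aizenman, J.~L.~Lebowitz, D.~Ruelle: Some rigorous results on the Sherrington--Kirkpatrick spin glass model. \emph{Comm. Math. Phys.} \textbf{112} (1987).

\bibitem{BCEHK} Z.~Bao, G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik, O.~Kolupaiev: Decorrelation transition in the Wigner minor process. Preprint (2025).

\bibitem{BKS} I.~Benjamini, G.~Kalai, O.~Schramm: Noise sensitivity of Boolean functions and applications to percolation. \emph{Publ. Math. IH\'ES} \textbf{90} (1999).

\bibitem{BL} C.~Bordenave, J.~Lee: Noise sensitivity for the top eigenvector of a sparse random matrix. \emph{Electron. J. Probab.} \textbf{27} (2022).

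\bibitem{BLZ} C.~Bordenave, G.~Lugosi, N.~Zhivotovskiy: Noise sensitivity of the top eigenvector of a Wigner matrix. \emph{Probab. Theory Related Fields} \textbf{177} (2020).

\bibitem{Bourgade} P.~Bourgade: Extreme gaps between eigenvalues of Wigner matrices. \emph{J. Eur. Math. Soc.} \textbf{24} (2022).

\bibitem{BEY} P.~Bourgade, L.~Erd\H{o}s, H.-T.~Yau: Edge universality of beta ensembles. \emph{Comm. Math. Phys.} \textbf{332} (2014).

\bibitem{Cha1} S.~Chatterjee: A generalization of the Lindeberg principle. \emph{Ann. Probab.} \textbf{34} (2006).

\bibitem{Cha2} S.~Chatterjee: \emph{Superconcentration and related topics}. Springer (2014).

\bibitem{CEHK} G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik, O.~Kolupaiev: Eigenvector decorrelation for random matrices. Preprint (2024).

\bibitem{CES} G.~Cipolloni, L.~Erd\H{o}s, D.~Schr\"oder: Quenched universality for deformed Wigner matrices. \emph{Probab. Theory Related Fields} \textbf{185} (2023).

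\bibitem{EYY} L.~Erd\H{o}s, H.-T.~Yau, J.~Yin: Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.} \textbf{229} (2012).

\bibitem{FN} P.~J.~Forrester, T.~Nagao: Determinantal correlations for classical projection processes. \emph{J. Stat. Mech.} (2011).

\bibitem{GPS} C.~Garban, G.~Pete, O.~Schramm: The Fourier spectrum of critical percolation. \emph{Acta Math.} \textbf{205} (2010).

\bibitem{LSY} B.~Landon, P.~Sosoe, H.-T.~Yau: Fixed energy universality of Dyson Brownian motion. \emph{Adv. Math.} \textbf{346} (2019).

\bibitem{LM} N.~Linial, R.~Meshulam: Homological connectivity of random 2-complexes. \emph{Combinatorica} \textbf{26} (2006).

\bibitem{MP} J.~A.~Mingo, M.~Popa: Freeness and the partial transposes of Wishart random matrices. \emph{Canad. J. Math.} \textbf{71} (2019).

\bibitem{Popa} M.~Popa: Asymptotic free independence and entry permutations for Gaussian random matrices. Preprint (2018).

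\bibitem{SX} K.~Schnelli, Y.~Xu: Convergence rate to the Tracy--Widom laws for the largest eigenvalue of Wigner matrices. \emph{Comm. Math. Phys.} \textbf{393} (2022).

\bibitem{Sodin} S.~Sodin: A limit theorem at the spectral edge for corners of time-dependent Wigner matrices. \emph{Int. Math. Res. Not.} (2015).

\bibitem{TV} T.~Tao, V.~Vu: Random matrices: universality of local eigenvalue statistics. \emph{Acta Math.} \textbf{206} (2011).

\bibitem{Whitney} H.~Whitney: Congruent graphs and the connectivity of graphs. \emph{Amer. J. Math.} \textbf{54} (1932).

\end{thebibliography}

\end{document}
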